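# Block-Coordinate Maximization for the Burer–Monteiro Method Can Take Exponential Time at Every Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Block-coordinate maximization (BCM) on a Burer–Monteiro factorization is a standard way to solve large semidefinite programs (SDPs) with diagonal constraints. It approaches stationarity at a sublinear rate, and it converges linearly near a nondegenerate optimum. These results leave open how long it takes to get from a random start to a nearly optimal value. We show that no polynomial bound exists. We construct Max-Cut instances on $n$ vertices, with polynomially bounded integer weights, on which randomly initialized BCM with cyclic or uniform coordinate selection needs $2^{\Omega(\sqrt n)}$ iterations to reach inverse-polynomial relative accuracy. The bound holds with high probability at every rank, including ranks at which all local maxima are global. Above the Barvinok–Pataki rank it survives arbitrary perturbations of the costs of inverse-polynomial size, so smoothed polynomial time also fails. We further prove that importance sampling and fixed-step Riemannian gradient ascent can need $\exp(\varepsilon^{-\Omega(1)})$ iterations to reach relative accuracy $\varepsilon$.

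## 1 Introduction

Relaxations of Max-Cut, synchronization and community detection lead to the problem

$$\text{maximize }\langle A,X\rangle\quad\text{subject to } X_{uu}=1\ \ (u\in[n]),\quad X\succeq0, \tag{CVX}$$

whose value we denote by $\mathrm{SDP}(A)$. For large $n$, one follows Burer and Monteiro [BM03] and substitutes $X=\sigma\sigma^\top$, where $\sigma\in\mathbb R^{n\times r}$ has rows $\sigma_1,\dots,\sigma_n$:

$$\text{maximize } f(\sigma)=\langle A,\sigma\sigma^\top\rangle\quad\text{subject to }\|\sigma_u\|=1\ \ (u\in[n]). \tag{Non-CVX}$$

BCM, also called the mixing method, optimizes one row at a time. It has no parameters and is very fast in experiments [JMR16, WCK17].

Erdogdu, Ozdaglar, Parrilo and Vanli [EOPV18] proved a global sublinear rate for the gradient norm of BCM and a local linear rate for its objective value. To approximate $\mathrm{SDP}(A)$ in polynomial time, they added Lanczos steps. It is natural to hope that a random start makes these steps unnecessary. For large $r$ every suboptimal critical point is a strict saddle [BVB20], and a damped version of BCM converges almost surely to a global optimum for almost every $A$ [WCK17]. We show that this hope fails. Our contributions are the following.

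- We give Max-Cut instances on which cyclic and uniformly sampled BCM need $2^{\Omega(\sqrt n)}$ iterations from a random start, whatever the rank.
- For $r\ge\sqrt{2n}$, we prove this bound on a whole ball of cost matrices of inverse-polynomial relative radius. Neither genericity nor smoothing restores polynomial time.
- We prove a lower bound of $\exp(\varepsilon^{-\Omega(1)})$ for BCM with importance sampling and for Riemannian gradient ascent.

### 1.1 Related Work

Much of the theory concerns the landscape of (Non-CVX). All second-order critical points are optimal for almost every $A$ when $r(r+1)/2>n$, and for every $A$ when $r>n/2$ [BVB20]. Both thresholds are essentially sharp [WW20, OSV22]. Those negative results construct spurious second-order critical points, so they cannot apply to large ranks, or to generic costs above the first threshold. Approximate second-order critical points give a $1-O(1/r)$ approximation for positive semidefinite $A$ [MMMO17], and they yield smoothed polynomial-time algorithms [CM22]. For purely first-order iterations, the known rates on the optimality gap are local [EOPV18, WCK17, KLT+21]; see [Din26] for the underlying growth conditions.

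The closest lower bound is that of Du et al. [DJL+17]. They built a smooth function on which randomly initialized gradient descent takes exponential time. We use their idea that waiting at one saddle can shrink the coordinate needed to leave a later one. Their function is assembled piece by piece, whereas ours must be the factorized form of an SDP. Section 4.1 explains why this requires a further mechanism. Passage through saddles of increasing rank was studied in [LLL21], and polynomial slowdowns caused by overparameterization were proved in [XDD24]. We also use two classical tools: the linearization of a matrix Riccati equation by inversion, familiar from Oja's flow [YHM94], and the diagonalization of linear systems with separated growth rates [Cop78].

### 1.2 Notations and Preliminaries

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|A\|_1=\max_v\sum_u|A_{uv}|$, and $\mathsf N(v)=v/\|v\|$. The rows of a matrix $S$ are $S_i$, viewed as column vectors. Cost matrices are symmetric with zero diagonal, since the diagonal only shifts the objective. A *random start* has independent rows, uniform on the unit sphere. All algorithms run in exact arithmetic.

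We use the following consequence of [Ver12, Theorem 5.58]. There are constants $C_1,c_1>0$ such that, if $r\ge C_1N$, the Gram matrix of $N$ independent uniform unit vectors in $\mathbb R^r$ is within $1/200$ of $I$ in operator norm with probability at least $1-2e^{-c_1r}$.

Section 2 recalls the algorithms and Section 3 states the lower bounds. Section 4 gives the construction, and Section 5 concludes. The proofs are in the appendices.

## 2 Block-Coordinate Maximization and Gradient Ascent

Let $g_u=\sum_vA_{uv}\sigma_v$ be the *field* at vertex $u$. An iteration of BCM selects a vertex $u$ and sets
$$\sigma_u\leftarrow\mathsf N(g_u),$$
leaving $\sigma_u$ unchanged if $g_u=0$. The objective never decreases. We consider three selection rules.

- *Cyclic:* the vertices are visited repeatedly in any fixed order.
- *Uniform sampling:* each iteration selects an independent uniform vertex.
- *Importance sampling:* $u$ is selected with probability proportional to $\|g_u\|$.

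Riemannian gradient ascent with fixed step size $h$ updates all rows at once:
$$\sigma_u\leftarrow\mathsf N(\sigma_u+hV_u),\qquad V_u=g_u-\langle g_u,\sigma_u\rangle\sigma_u .$$
For either algorithm, $\sigma^k$ denotes the $k$-th iterate.

## 3 Lower Bounds on the Convergence Rate

### 3.1 Cyclic and Uniform Selection

The Max-Cut relaxation of a graph with weight matrix $W$ is (CVX) with $A=-W$. Our main result covers this cost matrix together with all nearby ones.

**Theorem 1.** *There are constants $c,C>0$ such that, for every sufficiently large $n$, there is a graph on $n$ vertices with nonnegative integer weights $W_{uv}\le n^C$ and the following property. Let $A$ be any cost matrix with $|A_{uv}+W_{uv}|\le1$ for all $u,v$, and let $r\ge\sqrt{2n}$. Then cyclic or uniformly sampled BCM from a random start satisfies, with probability at least $1-e^{-c\sqrt n}$,*
$$f(\sigma^k)\le\mathrm{SDP}(A)-1\le(1-n^{-C})\,\mathrm{SDP}(A)\qquad\text{for all }k\le2^{c\sqrt n}. \tag{1}$$

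There is no upper limit on $r$, so the theorem includes the range $r>n/2$, where no spurious local maxima exist. Gaussian noise of standard deviation $1/n$ on each entry stays within the allowed perturbation with overwhelming probability. Hence the iteration count is not polynomial in the smoothed model either.

Taking $r=n^{C+1}$ shows that the polynomial-time $1-O(1/r)$ guarantee of [EOPV18] does not hold for cyclic or uniform BCM alone. This remains true when $-W$ is replaced by the positive semidefinite graph Laplacian.

If we give up the perturbations, one graph works for all ranks.

**Corollary 2.** *There are constants $c,C>0$ such that, for every sufficiently large $n$, some graph on $n$ vertices with nonnegative integer weights at most $n^C$ satisfies the conclusion of Theorem 1 for $A=-W$ and every $r\ge1$.*

### 3.2 Importance Sampling and Gradient Ascent

A polynomially larger instance handles the other two methods.

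**Theorem 3.** *Consider either BCM with importance sampling, or Riemannian gradient ascent with any fixed step size $0<h\le1/\|A\|_1$. There is $c>0$ such that, for all sufficiently small $\varepsilon>0$ and all $n\ge1/\varepsilon$, there is an $n\times n$ cost matrix $A$ with $\mathrm{SDP}(A)>0$ and the following property. For every $r\ge1/\varepsilon$, the iterates from a random start satisfy, with probability at least $1-\exp(-\varepsilon^{-c})$,*
$$f(\sigma^k)\le(1-\varepsilon)\,\mathrm{SDP}(A)\qquad\text{for all }k\le\exp(\varepsilon^{-c}).$$

**Remark.** The exponent $C$ is large, and we have not optimized it. The delay is caused by extremely small singular values of the iterates. The theorems therefore make no claim about variants in which rounding errors or injected noise keep these singular values larger.

## 4 Construction of the Hard Instances

### 4.1 The Mechanism

This subsection is informal and is not used in the proofs.

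The gradient flow of (Non-CVX) is $\dot\sigma=(A-\Lambda)\sigma$, where $\Lambda$ is diagonal with trace $f(\sigma)$. For an optimal $X^*$ we have $\langle A-\Lambda,X^*\rangle=\mathrm{SDP}(A)-f(\sigma)$. If the matrices $A-\Lambda(t)$ commuted, a persistent gap would make one fixed direction grow exponentially. Starting from $\sigma(0)=I$, this would force the gap to be $O(n\log n/t)$. Convexity thus always provides an escape direction, and a hard instance must keep the iterate from using it.

We do this with avoided eigenvalue crossings. Index coordinates by $0,\dots,K$ and let
$$B(\phi)=\sum_{j=1}^K\Big[(\phi-j+\tfrac32)\,e_je_j^\top+\kappa\,(e_0e_j^\top+e_je_0^\top)\Big].$$
Here $e_0$ is the escape direction. For $-\frac12\le\phi\le K-1$, the $j$-th largest diagonal entry of $B(\phi)$ is
$$\mu_j(\phi)=\operatorname{median}\{\phi-j+\tfrac32,\ 0,\ \phi-j+\tfrac52\},\qquad 1\le j\le K+1 .$$
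As $\phi$ slowly increases, the diagonal entries of $e_1,e_2,\dots$ pass that of $e_0$. The small coupling $\kappa$ prevents the eigenvalues from crossing. At each passage, the amplitude along $e_0$ is therefore handed to some $e_j$, and $e_0$ receives a much smaller amplitude in exchange.

The squared amplitudes $y_j$ in our instance approximately obey
$$\dot y_j=2y_j(\mu_j(\phi)-y_j),\qquad\dot\phi=\tfrac{\alpha^2}2\Big(\sum_jy_j-\phi-\tfrac{\phi^2}2\Big),$$
with $\alpha$ small and all $y_j(0)$ tiny. Once $y_1,\dots,y_k$ have grown, $\phi$ stalls at $k$ until $y_{k+1}$ grows. But $y_{k+1}$ has been falling behind $y_k$ since the start, so each wait is comparable to the total time already elapsed.

### 4.2 The Objective

Let $K$ be a large integer. In the list
$$K,\quad1/\kappa,\quad1/\alpha,\quad L,\quad1/\delta,\quad1/\beta,\quad1/\eta, \tag{2}$$
each quantity is a sufficiently large fixed integer power of the preceding one. All are thus polynomial in $K$. We write $\mathrm{poly}(y)$ for a bound $y^{O(1)}$ whose exponent does not depend on parameters chosen after $y$.

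The variables are $m=K+3$ unit vectors $p_1,p_2,w_0,\dots,w_K$. They form the rows of a matrix $S$, and from now on $X=SS^\top$. Let $a$ range over the triples $(b_a,\gamma_a,\pi_a)$ in the following table.

| $b_a\in\mathbb R^{K+1}$ | $\gamma_a$ | $\pi_a$ | range |
|---|---|---|---|
| $e_i+e_j$ | $0$ | $1$ | $1\le i<j\le K$ |
| $e_j$ | $1$ | $L$ | $1\le j\le K$ |
| $e_0+2e_j$ | $-\alpha$ | $1/6$ | $1\le j\le K$ |
| $e_0-e_j$ | $-\alpha$ | $1/3$ | $1\le j\le K$ |
| $-e_0$ | $-1/(\alpha\kappa)$ | $\kappa\alpha^4/12$ | one triple |

Put $p=p_1+p_2$ and $d=(p_1-p_2)/\sqrt3$. The *springs* are the vectors
$$q_a=p+\delta\gamma_ad+\sum_ib_{a,i}(w_i-p),\qquad q_*=p-\beta\sum_iw_i .$$
Let $\bar B=B(0)+\alpha^2\big(\frac{K-1}2+\frac1{12\kappa}\big)e_0e_0^\top$, and define $\Phi=\Phi_0+\Phi_1$ by
$$\Phi_0=-\frac L{\beta^2}(\|q_*\|-1)^2,$$
$$\Phi_1=\sum_{i,j}\bar B_{ij}\langle w_i-p,w_j-p\rangle-\frac1{\delta^2}\sum_a\pi_a\Big(\|q_a\|-1-\frac{\delta^2\gamma_a^2}2\Big)^2 .$$
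The term $\Phi_0$ drives a random start to the first saddle, and $\Phi_1$ produces the dynamics of Section 4.1.

Expanding the squares gives
$$\Phi(X)=\text{const}+\langle\mathcal C,X\rangle+2\sum_a\|S^\top\theta_a\| . \tag{3}$$
Here $\mathcal C$ is symmetric with zero diagonal, the sum now includes $a=*$, and $S^\top\theta_a$ equals $q_a$ times a constant that is at least one. All coefficients are bounded by $\mathrm{poly}(1/\beta)$. Each norm in (3) is the maximum of an inner product over one extra unit vector, which is how $\Phi$ becomes an instance of (CVX). Let $\Phi^*$ be the maximum of $\Phi$ over positive semidefinite $X$ with unit diagonal.

### 4.3 A Robust Lower Bound for the Flow

Let $D$ be the diagonal matrix with entries $D_i=L/\beta$ for $p_1,p_2$ and $D_i=1$ otherwise. Set
$$G(X)=\mathcal C+\sum_a\frac{\theta_a\theta_a^\top}{\|S^\top\theta_a\|},\qquad\mathcal H(X)=D^{-1}\big(G-\mathrm{Diag}(\mathrm{diag}(GX))\big).$$
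Then $\dot S=\mathcal HS$ is the gradient flow of $\Phi/2$ on the product of spheres, with masses $D_i$. Adding a diagonal matrix to $G$ does not change $\mathcal H$.

**Definition 4.** An *approximate trajectory* is a piecewise $C^1$ path of positive definite matrices $X(t)$ with unit diagonal, along which every spring has length at least $1/K$ and
$$\dot X=(\mathcal H(X)+E)X+X(\mathcal H(X)+E)^\top$$
for some piecewise continuous $E(t)$ with $\|E(t)\|\le\eta$.

The error $E$ is arbitrary and may persist for exponential time.

**Theorem 5.** *Let $T_*=2^{K/2}$. Let $X(t)$, $0\le t\le T\le T_*$, be an approximate trajectory with $\|X(0)-I\|\le1/100$. Then every spring has length at least $2/K$ throughout. If $T=T_*$, then $\Phi(X(t))\le\Phi^*-\delta^2/20$ on some interval of length one in $[T_*/2,T_*]$.*

To deduce Theorem 1, we replace each row of $S$ by two vertices joined by a heavy edge. Exact coordinate maximization then moves the pair in small steps, and we show that these steps trace an approximate trajectory.

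## 5 Conclusion

A benign landscape, a random start and an arbitrarily large rank do not suffice for BCM to solve the Max-Cut SDP in polynomial time, even after the costs are perturbed. This separates it from the second-order methods of [MMMO17, EOPV18]. Our proof does not cover the greedy selection rule of [EOPV18], whose update frequencies depend strongly on the iterate. It also remains open whether the same behavior occurs on unweighted graphs.

## Appendix A. A Diagonalization Lemma

Put $\xi=\kappa^{1/4}$.

**Lemma 6.** *Let $\phi:[0,T]\to[-\frac12,K-1]$ be piecewise $C^1$ with $|\dot\phi|\le\alpha$. Let $M(t)$ be piecewise continuous with $\|M-B(\phi)\|\le2\kappa^{3/2}$. Then there are square matrices $U(t)$ and numbers $\lambda_1(t)\ge\dots\ge\lambda_{K+1}(t)$ such that*
$$\dot U=MU-U\,\mathrm{Diag}(\lambda),\qquad\|U^\top U-I\|\le\xi,\qquad|\lambda_j-\mu_j(\phi)|\le\xi .$$

*Proof.* The eigenvalues $\nu_1>\dots>\nu_{K+1}$ of $B=B(\phi)$ are the roots of $\nu=\kappa^2\sum_{i\ge1}(\nu-B_{ii})^{-1}$. They strictly interlace $B_{11},\dots,B_{KK}$. Subtracting the equations for consecutive roots $\nu<B_{jj}<\nu'$ gives
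$$\frac{\kappa^2}{(\nu'-B_{jj})(B_{jj}-\nu)}=1+\sum_{i\ge1,\,i\ne j}\frac{\kappa^2}{(\nu'-B_{ii})(\nu-B_{ii})}.$$
If $\nu'-\nu\le\frac12$, the right side is at most $1+4K\kappa^2\le4$. The arithmetic–geometric mean inequality then gives $\nu'-\nu\ge\kappa$. Thus all eigenvalue gaps are at least $\kappa$. By Weyl's inequality, $|\nu_j-\mu_j|\le\kappa\sqrt K$.

Choose an orthogonal eigenvector matrix $Q$ depending smoothly on $\phi$. The gap bound gives $\|\dot Q\|=O(\sqrt K\alpha/\kappa)$. Hence $N=Q^\top(M-B)Q-Q^\top\dot Q$ has norm at most $3\kappa^{3/2}$.

Index the eigenbasis by $1,\dots,K+1$. We seek the $j$-th column of $U$ in the form $Q(e_j+z)$ with $z_j=0$, and we put $\lambda_j=\nu_j+\langle e_j,N(e_j+z)\rangle$. The required equation becomes
$$\dot z_i=(\nu_i-\nu_j)z_i+\mathcal R(z)_i\quad(i\ne j),\qquad \mathcal R(z)=N(e_j+z)-\langle e_j,N(e_j+z)\rangle(e_j+z).$$
Integrate forward from $z_i(0)=0$ when $i>j$, and backward from $z_i(T)=0$ when $i<j$. Each integral kernel has $L^1$ norm at most $1/\kappa$.

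On the ball $\|z\|\le1$, both the size and the Lipschitz constant of $\mathcal R$ are $O(\kappa^{3/2})$. The integral map is therefore a contraction in the supremum norm, and its fixed point satisfies $\|z\|=O(\sqrt{K\kappa})$. Consequently $\|U^\top U-I\|=O(K\sqrt\kappa)$ and $\lambda_j=\nu_j+O(\kappa^{3/2})$. These bounds give all the claims, including the ordering. ∎

## Appendix B. Proof of Theorem 5

In this appendix $P$ denotes a bound $\mathrm{poly}(1/\delta)$, which may change from line to line.

### B.1 Coordinates

Put $\mathcal M=\mathcal H+E$. Solving $\dot S=\mathcal MS$ from a factor of $X(0)$ realizes the trajectory by unit vectors. The vectors $\hat p=\mathsf N(p)$ and $\hat d=\mathsf N(d)$ are orthogonal. Write
$$w_i=c_i\hat p+\delta x_i\hat d+\delta w_i^\perp,\qquad Z_{ij}=\langle w_i^\perp,w_j^\perp\rangle,\qquad Y=xx^\top+Z,$$
where $w_i^\perp\perp p,d$. Thus $c_i^2=1-\delta^2Y_{ii}$.

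Use subscripts $p$ and $w$ for the two blocks of rows, and let $\mathcal J=[-X_{wp}X_{pp}^{-1},\ I]$. Then $\delta^2Z=\mathcal JX\mathcal J^\top$ is a Schur complement, and $\mathcal JX=[0,\ \delta^2Z]$. In particular $\dot{\mathcal J}X\mathcal J^\top=0$, so
$$\dot Z=\widetilde{\mathcal M}Z+Z\widetilde{\mathcal M}^\top,\qquad\widetilde{\mathcal M}=\mathcal M_{ww}-X_{wp}X_{pp}^{-1}\mathcal M_{pw}. \tag{4}$$

### B.2 The initial collapse

Let $\zeta=(\|q_*\|-1)/\beta$ and $\hat q=\mathsf N(q_*)$. The contribution of $\Phi_1$ to $G$ has norm at most $P$. The contribution of $\Phi_0$ is $-L\zeta\,bb^\top/(\beta\|q_*\|)$, where $b=(1,1,-\beta,\dots,-\beta)$. Hence
$$\dot p_l=-\zeta(\hat q-\langle\hat q,p_l\rangle p_l)+O(\beta P),\qquad\dot w_i=L\zeta(\hat q-\langle\hat q,w_i\rangle w_i)+O(P). \tag{5}$$

As long as $0.9\le\|p\|\le1.5$, we have $\hat q=\hat p+O(\beta K)$. Then (5) gives $\dot\zeta=-\chi\zeta/\beta+O(P)$, where $\chi=2-\|p\|^2/2+o(1)\in[\frac12,2]$. Therefore
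$$\zeta=\zeta_0+O(\beta P),\qquad\zeta_0(t)=\zeta(0)\exp\Big(-\frac1\beta\int_0^t\chi\Big). \tag{6}$$
The initial condition gives $\beta\zeta(0)\in[0.40,0.43]$. By continuity, (6) and $0.99\le\|p\|\le1.44$ hold along the whole trajectory.

Consider times $t\le\sqrt\beta$, and let $\Gamma(t)=L\int_0^t\zeta_0$. Then $\Gamma(\sqrt\beta)\ge L/6$. If $\hat q$ is replaced by $\hat p$ in (5), the leading term of $\dot p$ is parallel to $p$. Since $|\zeta|\le1/\beta$, the vector $\hat p$ moves at speed at most $P$. It follows that
$$\dot c_i=L\zeta_0(1-c_i^2)+O(P).$$
Initially $|c_i|\le0.02$. So $c_i\ge-\frac12$ on this time interval, and
$$1-c_i\le2e^{-\Gamma/2}+P\sqrt\beta. \tag{7}$$

By (4), $\widetilde{\mathcal M}=-L\zeta_0\mathrm{Diag}(c)+O(P)$. By (7),
$$\int_0^{\sqrt\beta}\|\widetilde{\mathcal M}+L\zeta_0I\|\,dt\le4+o(1)\le5.$$
The eigenvalues of $\delta^2Z(0)$ lie in $[0.99,1.01]$, so
$$e^{-11}I\preceq e^{2\Gamma}\delta^2Z\preceq e^{11}I. \tag{8}$$

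We check the spring lengths during this phase. Clearly $\|q_*\|\ge\frac12$. If all $1-c_i\le0.01$, then $|1-\sum_ib_{a,i}|\le2$ and $\sum_i|b_{a,i}|\le3$ give
$$\langle q_a,\hat p\rangle\ge1-2(0.44)-0.03=0.09 .$$
Otherwise $\Gamma\le11$ by (7), and $\|q_a\|^2\ge\delta^2b_a^\top Zb_a\ge e^{-33}$ by (8). In both cases $\|q_a\|\ge2/K$.

Now move the time origin to $\sqrt\beta$. By (7) and (8), for some $\Delta\ge L/4$,
$$c_i(0)>0,\qquad|x_i(0)|\le1/L,\qquad e^{-\Delta-11}I\preceq Z(0)\preceq e^{-\Delta+11}I. \tag{9}$$
From this time on, (6) gives $|\zeta|\le\beta P$ and $\|p\|=1+O(\beta K)$. The contribution of $\Phi_0$ to $\mathcal M$ is then $O(\beta P)$, and so are the two rows of $\mathcal M$ belonging to $p_1,p_2$.

### B.3 The local equations

Put $\phi=\alpha x_0$. We work on an interval $[0,T']$ on which
$$-\tfrac12\le\phi\le K-1,\qquad\operatorname{tr}Z\le K^3,\qquad Z_{00}\le\kappa^{3/2},\qquad|x_j|\le1\ \ (j\ge1). \tag{10}$$
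We will show that these inequalities are strict on $[0,T']$. By continuity they then hold on the whole remaining trajectory. Under (10), the $c_i$ stay positive.

Define
$$l_a(x,Y)=\gamma_ab_a^\top x+\tfrac12\Big(b_a^\top Yb_a-\sum_ib_{a,i}Y_{ii}\Big),\qquad F=\langle\bar B,Y\rangle-\sum_a\pi_al_a^2,$$
with the sum over the table. For $b_a=e_0+se_j$ with $s\in\{2,-1\}$, we have $l_a=(Y_{jj}-\alpha x_0)+s(Y_{0j}-\alpha x_j)$. The weights $1/6$ and $1/3$ cancel the cross terms, so
$$\begin{aligned}F={}&\langle\bar B,Y\rangle-\sum_{1\le i<j}Y_{ij}^2-\frac\kappa{12}\Big(\alpha^2Y_{00}+\frac{\alpha x_0}\kappa\Big)^2\\&-\sum_{j\ge1}\Big[\tfrac12(Y_{jj}-\alpha x_0)^2+(Y_{0j}-\alpha x_j)^2+Lx_j^2\Big].\end{aligned} \tag{11}$$
Let $H=\nabla_YF$ be the symmetric gradient, with $x$ and $Y$ treated as independent. We claim that
$$\Phi_1=\delta^2(F+O(\delta)),\qquad\widetilde{\mathcal M}=H+O(\delta),\qquad\dot x=Hx+\tfrac12\nabla_xF+O(\delta). \tag{12}$$

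By the end of B.2, up to errors $O(\beta P)$ we may take $p=\hat p$ and $d=\hat d$, hold these vectors fixed, and ignore $\Phi_0$ and $E$. Write $\approx$ for equality up to $\delta^2\mathrm{poly}(L)$.

Since $(c_i-1)/\delta^2\approx-Y_{ii}/2$, we get $(\|q_a\|^2-1)/\delta^2\approx\gamma_a^2+2l_a$. Hence
$$\delta^{-2}\big(\|q_a\|-1-\delta^2\gamma_a^2/2\big)\approx l_a .$$
This proves the first formula in (12). It also shows that all springs have length $1+o(1)$.

Spring $a$ contributes $-\pi_a\tilde l_ab_ab_a^\top$ to $G_{ww}$, where $\tilde l_a\approx l_a$. It contributes $-\pi_a\tilde l_ab_{a,i}q_a$ to the row of $GS$ belonging to $w_i$. We have $\langle q_a,w_i\rangle\approx1$ and $\langle q_a,\hat d\rangle=\delta(\gamma_a+b_a^\top x)$. Up to $\approx$, its contributions to $\mathcal H_{ww}$ and to $\dot x_i$ are therefore
$$-\pi_al_a\big(b_ab_a^\top-\mathrm{Diag}(b_a)\big)\qquad\text{and}\qquad-\pi_al_ab_{a,i}(\gamma_a+b_a^\top x-x_i).$$
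These are exactly the contributions of $-\pi_al_a^2$ to $H$ and to $(Hx+\frac12\nabla_xF)_i$. Finally, $\langle w_j-p,w_i\rangle\approx0$, so the first sum in $\Phi_1$ contributes $\bar B$ and $\bar Bx$. This proves (12).

For $j\ge1$, (11) and (12) give $\dot x_j=-Lx_j+O(\mathrm{poly}(1/\alpha))$. Thus $|x_j|\le L^{-1/2}$, which makes the last inequality in (10) strict. It also lets us set these coordinates to zero in $H$ and in $\dot x_0$, at a cost $O(\alpha^3)$. After doing so, $H$ agrees with $B(\phi)-Z$ except in entry $(0,0)$, and
$$H_{00}=\alpha^2\Big(\frac{K-1}2+\frac1{12\kappa}-\frac{\kappa\phi^2+\phi}6+O(\alpha^2)\Big),$$
$$\partial_{x_0}F=\alpha\Big(\sum_{j\ge1}Z_{jj}-K\phi-\frac{\phi^2}6-\frac\phi{6\kappa}+O(\alpha^2)\Big).$$
Substituting into (4) and (12), we obtain
$$\dot Z=MZ+ZM^\top-2Z^2,\qquad\|M-B(\phi)\|\le2\kappa^{3/2}, \tag{13}$$
$$\dot\phi=\tfrac{\alpha^2}2\big(\operatorname{tr}Z-\phi-\phi^2/2+O(K^3\kappa)\big). \tag{14}$$
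In particular $|\dot\phi|\le\alpha$.

### B.4 Reduction to scalar equations

Take $U$ and $\lambda$ from Lemma 6. By (13), the matrix $\Pi=U^\top Z^{-1}U$ satisfies the linear equation
$$\dot\Pi=-\mathrm{Diag}(\lambda)\Pi-\Pi\,\mathrm{Diag}(\lambda)+2U^\top U .$$
Define
$$\Delta_j(t)=\Delta-2\int_0^t\lambda_j,\qquad\frac1{y_j^\pm(t)}=e^{\Delta_j(t)\mp11}+2\int_0^te^{\Delta_j(t)-\Delta_j(s)}\,ds .$$
Both $y_j^+$ and $y_j^-$ solve $\dot y=2y(\lambda_j-y)$. Variation of constants and (9) give
$$(1-\xi)\,\mathrm{Diag}(1/y^+)\preceq\Pi\preceq(1+\xi)\,\mathrm{Diag}(1/y^-).$$
Hence
$$(1+\xi)^{-1}U\,\mathrm{Diag}(y^-)U^\top\preceq Z\preceq(1-\xi)^{-1}U\,\mathrm{Diag}(y^+)U^\top. \tag{15}$$

Let $\Theta=\alpha^{-3}$. Let $t_j$ be the first time in $[0,T']$ at which $\Delta_j=\Theta$, with $t_j=\infty$ if there is none. The ordering of the $\lambda_j$ gives $t_1\le t_2\le\cdots$. We need three facts.

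**(a)** *Always $y_j^+\le\max(\mu_j(\phi),0)+2\xi$.* This holds initially. At equality $\dot y_j^+\le-4\xi^2$, while the bound changes at rate at most $\alpha$.

**(b)** *For $t\le t_j$ we have $y_j^+\le e^{11-\Theta}$.* This is immediate from the definition.

**(c)** *If $\mu_j(\phi)\ge0.45$ from time $t_j$ on, then $y_j^-\ge\mu_j(\phi)-2\xi$ from time $t_j+3\Theta$ on.* Indeed, $1/y_j^-(t_j)\le e^{\Theta+11}+2T_*\le e^{\Theta+12}$. While $y_j^-\le0.1$, its logarithm grows at rate at least $\frac12$. While $0.1\le y_j^-\le\mu_j-2\xi$, the difference $\mu_j-y_j^-$ decreases at rate at least $0.2\xi-\alpha\ge0.1\xi$. The bound is thus reached within time $2(\Theta+12)+10K/\xi\le3\Theta$, and it persists.

### B.5 The waiting times grow geometrically

Put $\rho=1/20$, $t_0=t_0'=0$, and $t_k'=t_k+4\Theta$ for $k\ge1$. We prove the following by induction on $0\le k\le K-3$, for times in $[0,T']$:

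1. $\phi(t)\le k+\rho$ for $t\le t_{k+1}$.
2. $\phi(t)\ge k-\rho$ for $t\ge t_k'$.
3. $t_{k+1}\ge\max(\frac32t_k,\ \Delta/2)$.

We call $[t_k',t_{k+1}]$ the $k$-th *stall*. For $\phi\ge k-\frac32$, direct summation gives
$$\psi_k(\phi):=\sum_{j\le k}\mu_j(\phi)-\phi-\frac{\phi^2}2=-(\phi-k)-\frac{(\phi-k)^2}2 .$$

*Proof of 1.* Suppose $t\le t_{k+1}$ and $\phi\ge k+\rho$. By (14), (15), (a) and (b),
$$\dot\phi\le\tfrac{\alpha^2}2\big(\psi_k(\phi)+O(K^3\xi)\big)<0 .$$
Since $|\phi(0)|<\rho$, the level $k+\rho$ cannot be crossed.

*Proof of 2.* For $k=0$, (14) and $Z\succeq0$ give $\dot\phi>0$ near $\phi=-\rho$.

Let $k\ge1$ and $t_k<\infty$. For $1\le j\le k$, the earlier instances of claim 3 give $t_j-t_{j-1}\ge\Delta/4\ge5\Theta$. The earlier instances of claim 2 then give
$$\phi(t)\ge j-1-\rho\quad\text{and}\quad\mu_j(\phi(t))\ge0.45\qquad\text{for }t\ge t_j-\Theta. \tag{16}$$
By (c), (14) and (15), from time $t_k+3\Theta$ on we have $\dot\phi\ge\frac{\alpha^2}2(\psi_k(\phi)-O(K^3\xi))$. On $[k-1-\rho,k-\rho]$ we have $\psi_k\ge0.048$, so $\dot\phi\ge\alpha^2/50$ there. Thus $\phi$ reaches $k-\rho$ within a further time $50/\alpha^2\le\Theta$, and it never falls below that level again.

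*Proof of 3.* We may assume $t_{k+1}<\infty$. By claim 1, $2\lambda_{k+1}\le1.2$ up to time $t_{k+1}$. For $k=0$ this gives $t_1\ge(\Delta-\Theta)/1.2\ge\Delta/2$.

Let $k\ge1$. During each earlier stall, $\phi$ is within $\rho$ of an integer. The formula for $\mu_j$ then gives $\mu_k-\mu_{k+1}\ge\frac12-\rho$, so $2(\lambda_k-\lambda_{k+1})\ge0.8$. These stalls cover all of $[0,t_k]$ except for a set of measure at most $4K\Theta\le t_k/4$. At all other times $\lambda_k\ge\lambda_{k+1}$. Therefore
$$\Delta_{k+1}(t_k)-\Theta=2\int_0^{t_k}(\lambda_k-\lambda_{k+1})\ge0.6\,t_k .$$
Since $\Delta_{k+1}$ decreases at rate at most $1.2$, we get $t_{k+1}-t_k\ge t_k/2$. This completes the induction.

Claim 3 gives $t_{K-2}\ge(3/2)^{K-3}\Delta/2>T_*$, so $t_{K-2}=\infty$. Hence $-\rho\le\phi\le K-3+\rho$. Also $\operatorname{tr}Z=O(K^2)$ by (a) and (15).

It remains to bound $Z_{00}$. Row $0$ of $M$ has norm $O(\kappa\sqrt K)$, so
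$$\dot U_{0j}=-\lambda_jU_{0j}+O(\kappa\sqrt K).$$
If $t\ge t_j$, then $\lambda_j\ge0.4$ on $[t-\Theta,t]$ by (16), and thus $|U_{0j}(t)|=O(\kappa\sqrt K)$. If $t<t_j$, we use (b) instead. With (a) and (15),
$$Z_{00}\le2\sum_jy_j^+U_{0j}^2=O(K^3\kappa^2)<\kappa^{3/2}.$$
All inequalities in (10) are therefore strict, and they hold along the whole remaining trajectory. Together with B.2 and B.3, this proves the assertion on spring lengths.

### B.6 The optimality gap

The stalls have length at least $\Theta$ and are separated by intervals of length $4\Theta$. If $T=T_*$, the second half of the trajectory thus contains a unit interval lying in a single stall, say the $k$-th.

At any time in this interval, $B(\phi)$ has at least $k+1$ eigenvalues above $0.44$. By (b) and (15), $Z$ has at most $k$ eigenvalues above $0.01$. Since $H=B(\phi)-Z+O(\kappa^{3/2})$, there is a unit vector $u$ with $u^\top Hu\ge0.4$. The quadratic part of (11) in $Y$ is at least $-\frac12\|Y\|_F^2$, so
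$$F(x,Y+0.4uu^\top)\ge F(x,Y)+0.08 .$$

Keep $p_1,p_2$ and $x$. Replace $Z$ by $Z+0.4uu^\top$, and reset $c_i=(1-\delta^2Y_{ii})^{1/2}$. This defines another feasible Gram matrix. The first formula in (12) applies to it with the same proof, so $\Phi_1$ increases by at least $(0.08-o(1))\delta^2$.

Each $c_i$ changes by $O(\delta^2)$, and
$$\|q_*\|^2=\|p\|^2-2\beta\|p\|\sum_ic_i+O(\beta^2K^2).$$
The new point therefore has $\|q_*\|=1+O(\beta K\delta^2)$ and $\Phi_0\ge-O(LK^2\delta^4)$. At the old point $\Phi_0\le0$. The total gain is at least $\delta^2/20$. ∎

## Appendix C. From Discrete Steps to Trajectories

Discretization errors are only polynomially small, whereas some singular values of $S$ are far smaller. We therefore measure errors in a norm adapted to $S$.

Let $S$ have rank $m$ and smallest singular value $\varsigma$. For $v\in\mathbb R^r$ define
$$\|v\|_S=\min_{y\in\mathbb R^m}\Big(\|y\|+\frac{\|v-S^\top y\|}\varsigma\Big).$$
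If the rows of $S$ have length at most one, then directly from the definition,
$$\|S^\top y\|_S\le\|y\|,\qquad\frac{\|v\|}{\sqrt m}\le\|v\|_S\le\frac{\|v\|}\varsigma,\qquad\|(SS^\top)^{-1}Sv\|\le\|v\|_S. \tag{17}$$

Suppose the rows of $S'-S$ have $\|\cdot\|_S$-norm at most $s\le1/(4m)$. Then $S'$ has rank $m$ and
$$\|\cdot\|_{S'}\le(1+O(ms))\,\|\cdot\|_S. \tag{18}$$
To see this, write $S'=(I+E_1)S+E_2$ with $\|E_1\|\le ms$ and $\|E_2\|\le ms\varsigma$. The smallest singular value of $S'$ is at least $(1-2ms)\varsigma$. If $v=S^\top y+z$, then $v=S'^\top y'+z-E_2^\top y'$ with $y'=(I+E_1)^{-\top}y$. This gives (18).

Let $S$ and $S^+$ have unit rows. We call $S\to S^+$ an *accurate step* of duration $\tau\le\eta^2$ if every row of $S^+-S-\tau\mathcal H(X)S$ has $\|\cdot\|_S$-norm at most $\tau\eta^2$.

**Lemma 7.** *Suppose $S$ has rank $m$, its springs have length at least $2/K$, and $S\to S^+$ is an accurate step of duration $\tau$. Then the two Gram matrices are joined by an approximate trajectory of duration $\tau$.*

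*Proof.* Let $P=\mathrm{poly}(1/\beta)$, and put $\tilde S=S+\frac t\tau(S^+-S)$ and $\tilde X=\tilde S\tilde S^\top$. By (17) and (18), $\tilde S$ has rank $m$ and $\dot{\tilde S}=\mathcal H(X)\tilde S+\mathcal R$, where the rows of $\mathcal R$ have $\|\cdot\|_{\tilde S}$-norm at most $P\eta^2$.

Put $E=\mathcal R\tilde S^\top\tilde X^{-1}$. Then $\|E\|\le P\eta^2$ by (17), and $\tilde X$ solves the equation of Definition 4 with generator $\mathcal H(X)+E$.

The diagonal entries $\tilde X_{ii}=1-\frac t\tau(1-\frac t\tau)\|S_i^+-S_i\|^2$ have derivative $O(P\tau)$. Rescaling to unit diagonal thus changes the generator by $O(P\tau)$ and fixes the endpoints. Along the rescaled path, the spring lengths and $\mathcal H$ change by $O(P\tau)$. The total error is at most $P\eta^2\le\eta$. ∎

Next, let $(\mathcal C,\{\theta_a\},D)$ be any data of the form used in (3), with all $D_i\ge1$, and let $J$ be a large integer. The *lift* of the data has two vertices $i,i'$ for each row and one *spring vertex* for each $a$. Its costs are as follows.

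- The edge $\{i,i'\}$ has cost $D_iJ^2$.
- The number $\theta_{a,i}$ is placed on $\{a,i\}$ if it is negative, and on $\{a,i'\}$ if it is positive.
- For $i<j$, the number $\mathcal C_{ij}$ is placed on $\{i,j\}$ if it is negative, and on $\{i,j'\}$ if it is positive.

All other costs are zero. We run BCM on any cost matrix within $J^{-2}$ of the lift in every entry.

In each pair $\{i,i'\}$, call the most recently updated vertex the *leader* and the other the *base*. An update of the base is a *switch*; it exchanges the two roles. The base vectors form the rows of $S$. The *target* of $i$ and $i'$ is $S_i$, and the target of $a$ is $\mathsf N(S^\top\theta_a)$.

Let $n'$ be the number of vertices of the lift. A *window* consists of $n'J$ iterations. It is *regular* if every vertex is updated and every pair switches $\nu J\pm J^{3/4}$ times. Here $\nu=2$ for the cyclic rule and $\nu=1$ for the random rules.

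**Lemma 8.** *Let $\Xi\ge2$ bound $n'$, the absolute values of the data, and all $1/\|S^\top\theta_a\|$. Let $J$ be at least a sufficiently large power of $\Xi$, and write $P=\mathrm{poly}(\Xi)$. Let $\|\cdot\|_*$ be a norm with $\|v\|\le\Xi\|v\|_*$ and $\|S_i\|_*\le\Xi$, and measure distances in this norm.*

*Suppose that at the start of a regular window each leader is within $J^{-3/2}$ of its target, and each spring vertex is within $J^{-1/2}$ of its target. Then the bases $S^+$ at the end of the window satisfy*
$$\|S_i^+-S_i-\tau(\mathcal HS)_i\|_*\le P\tau J^{-1/4},\qquad\tau=\nu/(2J).$$
*Moreover, the leaders end within $PJ^{-2}$, and the spring vertices within $P/J$, of their new targets.*

*Proof.* Normalization multiplies a vector by a scalar. Hence its Taylor estimates hold in $\|\cdot\|_*$, with constants $P$, at vectors with $\|v\|_*\le P$ and $\|v\|\ge1/P$.

Keep the targets fixed at their initial values. While all vertices are within distance one of their targets, the field at a paired vertex is $D_iJ^2$ times its partner plus a remainder of norm at most $P$. An update therefore puts it within $PJ^{-2}$ of its partner. By induction over the $n'J$ iterations, paired vertices stay within $P/J$ of their targets, and so does each spring vertex once it has been updated. The targets themselves change by at most $P/J$ over the window. This proves the last assertion.

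Throughout the window, the remainder at $u\in\{i,i'\}$ equals $g_u^\circ+O(PJ^{-1/2})$. Here $g_u^\circ$ is its value in the unperturbed lift with all vertices at their targets. By construction, $g_i^\circ+g_{i'}^\circ=(GS)_i$. After an update of $u$, the leader minus the base is
$$J^{-2}D_i^{-1}\big(g_u^\circ-\langle g_u^\circ,S_i\rangle S_i\big)+O(PJ^{-5/2}).$$
The base vector changes only at a switch, when it is replaced by the leader's vector. The first switch moves it by at most $J^{-3/2}$. Each later switch moves it by the displayed amount, with $u$ alternating between $i$ and $i'$. Summing over the $\nu J\pm J^{3/4}$ switches gives the estimate. ∎

## Appendix D. Proof of Theorem 1

Take $K=\lfloor c_0\sqrt n\rfloor$, with $c_0$ so small that $\sqrt{2n}\ge2C_1m$ and the lift of (3) has at most $n$ vertices. Add dummy terms, with $\theta_a$ a standard basis vector, until it has exactly $n$ vertices. These terms shift $\Phi$ by a constant and leave $\mathcal H$ unchanged. Let $J$ be a sufficiently large power of $1/\eta$, and let $P=\mathrm{poly}(1/\beta)$. Let $A$ be within $J^{-2}$ of the lift in every entry.

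*The good event.* Suppose the initial Gram matrix of the $2m$ paired vertices is within $1/200$ of $I$. Suppose also that every vertex is updated in each of the first two windows, and that the next $\lceil T_*/\tau\rceil$ windows are regular.

The first condition fails with probability at most $2e^{-c_1r}$. The others always hold for the cyclic rule. Under uniform sampling, a given pair switches at each iteration with conditional probability $1/n$. By Azuma's inequality, a given window fails with probability at most $2ne^{-\sqrt J/(2n)}+ne^{-J}$. A union bound shows that the good event has probability $1-e^{-\Omega(\sqrt n)}$.

*The first two windows.* In Euclidean norm, the remainder fields in the proof of Lemma 8 are always at most $P$. The first update in a pair thus puts the leader within $PJ^{-2}$ of its partner's initial vector. During the first two windows, the bases stay within $P/J$ of $m$ distinct initial vectors. Hence $\|X-I\|\le1/100$ and $\|\cdot\|_S\le2\|\cdot\|$. After the second window, every spring vertex is within $P/J$ of its target. The hypotheses of Lemma 8 now hold in $\|\cdot\|_S$.

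*Later windows.* By Lemma 8, the next window is an accurate step. By Lemma 7, it extends an approximate trajectory. By Theorem 5, the springs still have length at least $2/K$, as long as the total duration is at most $T_*$. By (18), the new norm is at most twice the old one, so the hypotheses of Lemma 8 hold again. We thus obtain an approximate trajectory on $[0,T_*]$.

Each window has duration less than one. By Theorem 5, some window therefore ends at an iteration $k_*\ge T_*/2$ with $\Phi(X)\le\Phi^*-\delta^2/20$.

*The gap.* At iteration $k_*$, the two vertices of each pair differ by at most $PJ^{-2}$. Therefore
$$f(\sigma^{k_*})\le2J^2\sum_iD_i+\langle\mathcal C,X\rangle+2\sum_a\|S^\top\theta_a\|+PJ^{-2}.$$
Conversely, take any matrix $S$ with unit rows and put all vertices at their targets, choosing $\sigma_a$ arbitrarily if $S^\top\theta_a=0$. This attains the same expression up to $PJ^{-2}$. Hence $f(\sigma^{k_*})\le\mathrm{SDP}(A)-\delta^2/30$. Since BCM is monotone, the same bound holds for all $k\le k_*$.

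*Signs and integrality.* Negate the vectors at all primed vertices, together with the corresponding rows and columns of the cost matrix. This preserves the objective, the algorithm and the law of the random start. It also makes every entry of the lift nonpositive.

Multiply the resulting matrix by $2J^2$, round to the nearest integers, and call the result $-W$. Every $A$ allowed in the theorem is entrywise within $2$ of the scaled lift. The argument above thus gives a gap of at least $J^2\delta^2/15\ge1$. All entries are polynomial in $n$, and so is $\mathrm{SDP}(A)$. This proves (1). ∎

## Appendix E. Proof of Corollary 2

Take the graph of Theorem 1 on $n_0=\lfloor n/3\rfloor$ vertices, and let $N=\lceil\sqrt{2n_0}\,\rceil$. Add a disjoint component with unit vectors $v_1,\dots,v_N$ and $z_{ij}$ for $i<j$, whose objective is, up to a constant,
$$-\sum_{i<j}\|3v_i+4v_j+5z_{ij}\|^2 .$$
This is a Max-Cut objective with weights $12$, $15$ and $20$, on at most $2n_0$ vertices. Add isolated vertices to reach $n$.

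The displayed expression has maximum zero, attained with orthonormal $v_i$. If $r<N$, the Gram matrix of the $v_i$ is singular, so $\sum_{i<j}\langle v_i,v_j\rangle^2\ge\frac12$. Moreover,
$$\|3v_i+4v_j+5z_{ij}\|\ge\big|\,\|3v_i+4v_j\|-5\,\big|\ge2|\langle v_i,v_j\rangle| .$$
Every feasible point then has gap at least $2$.

If $r\ge N$, the updates in the first component form a cyclic or uniformly sampled run of BCM, and Theorem 1 applies. Gaps add over components, so (1) holds in both cases after adjusting $c$ and $C$. ∎

## Appendix F. Proof of Theorem 3

Extend the list (2) by $R,\ \Omega,\ 1/\omega,\ J$, in this order, and let $P=\mathrm{poly}(1/\beta)$. We now realize the masses $D_i$ by clusters of vertices.

Replace row $i$ by a cluster of $n_i=RD_i$ vertices, and keep one vertex for each spring. Define a cost matrix $A'$ with entries

- $\Omega/n_i$ between distinct vertices of cluster $i$,
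- $\mathcal C_{ij}/(n_in_j)$ between clusters $i$ and $j$,
- $\theta_{a,i}/n_i$ between $a$ and cluster $i$.

Then $\|A'\|_1=O(\Omega)$. Let $\bar S_i$ be the mean of cluster $i$, and let $S_i=\mathsf N(\bar S_i)$. Adding a multiple of $\sigma_u$ to $g_u$ does not affect $V_u$. For $u$ in cluster $i$, we may therefore take
$$g_u=\Omega\bar S_i+\frac1{n_i}\Big(\sum_j\mathcal C_{ij}\bar S_j+\sum_a\theta_{a,i}\sigma_a\Big),\qquad g_a=\bar S^\top\theta_a .$$
Put $z_u=\sigma_u-S_i$ and $z_a=\sigma_a-\mathsf N(S^\top\theta_a)$.

We first analyze any iteration on unit vectors of the form
$$\sigma_u^+=\sigma_u+h\big(V_u+O(\omega)\big),\qquad0<h\le\omega, \tag{19}$$
started within $\omega$ of an orthonormal family. Each step counts as time $h$. The error is measured in Euclidean norm in Steps 1 and 2, and in $\|\cdot\|_S$ in Step 3.

**Step 1: the clusters collapse.** Consider the exact flow $\dot\sigma_u=V_u$ from the orthonormal family. Its Gram matrix stays invariant under permutations within clusters. So, with $g=\Omega\bar S_i+O(P/R)$ the common field of cluster $i$,
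$$\dot{\bar S}_i=g-\langle g,\bar S_i\rangle\bar S_i .$$
The quantity $y=\|\bar S_i\|^2$ starts at $1/n_i$ and satisfies $\dot y=2\langle g,\bar S_i\rangle(1-y)\ge\Omega y(1-y)$. At time $4\Omega^{-1}\log\Omega$ we thus have $1-y\le n_i\Omega^{-4}$, and hence $\|z_u\|\le1/\Omega$. Meanwhile the $S_i$ and $\sigma_a$ move at speed $\mathrm{poly}(R)$, so they move by at most $\Omega^{-1/2}$.

The field $V$ is $O(\Omega)$-Lipschitz in the maximum of the row norms. By Gronwall's inequality, (19) stays within $\omega\,\mathrm{poly}(\Omega)$ of the flow during this time. In particular it reaches $\|z_u\|\le2/\Omega$.

**Step 2: the spring vertices settle.** We have $\langle\sigma_u,S_i\rangle=1-\|z_u\|^2/2$, and averaging this identity over the cluster gives $\|\bar S_i\|$. While all $\|z_u\|\le2/\Omega$, it follows that
$$V_u=-\Omega z_u+O(P/R),$$
and that the mean of the $z_u$ over a cluster is $O(\Omega^{-2})$. Thus $S$ moves at speed at most $P/R$, and the bound $\|z_u\|\le2/\Omega$ persists.

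Run for a further time $\sqrt R$. During this time $\|X-I\|\le1/100$, so $\|S^\top\theta_a\|\ge1/P$. The inner product $y=\langle\sigma_a,\mathsf N(S^\top\theta_a)\rangle$ starts at $o(1)$ and obeys
$$y^+=y+h\big(\|S^\top\theta_a\|(1-y^2)+O(P/R)\big).$$
At the end, $1-y\le P/R$. Since $\|\cdot\|_S\le2\|\cdot\|$ at that time, we have
$$\|z_u\|_S\le\Omega^{-2/3}\ \text{ for cluster vertices},\qquad\|z_a\|_S\le R^{-1/3}\ \text{ for spring vertices}. \tag{20}$$

**Step 3: tracking.** Assume (20), and assume that the springs have length at least $2/K$. The same identity gives $\bar S_i=(1-O(P\Omega^{-4/3}))S_i$. In $\|\cdot\|_S$, therefore,
$$V_u=-\Omega z_u+R^{-1}(\mathcal HS)_i+O(PR^{-4/3}),\qquad V_a=-\|S^\top\theta_a\|\,z_a+O(PR^{-2/3}).$$
The mean of $\Omega z_u$ over a cluster is $O(P\Omega^{-1/3})$. Averaging (19) and normalizing gives
$$S_i^+=S_i+\frac hR\big((\mathcal HS)_i+O(PR^{-1/3})\big),$$
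which is an accurate step of duration $h/R$. Using (18),
$$\|z_u^+\|_{S^+}\le(1-h\Omega)\Omega^{-2/3}+hP/R,\qquad\|z_a^+\|_{S^+}\le(1-h/P)R^{-1/3}+hPR^{-2/3}.$$
So (20) persists. As in Appendix D, Lemma 7 and Theorem 5 continue the induction. They produce a step of index at least $T_*/2$ at which $\Phi(X)\le\Phi^*-\delta^2/20$.

The objective of $A'$ equals
$$\Omega\sum_i(n_i\|\bar S_i\|^2-1)+\langle\mathcal C,\bar S\bar S^\top\rangle+2\sum_a\langle\sigma_a,\bar S^\top\theta_a\rangle .$$
The first sum is maximized when every cluster is a single point. At the step just found, the remaining terms are at most $\langle\mathcal C,X\rangle+2\sum_a\|S^\top\theta_a\|+P/\Omega$. Comparing with collapsed clusters placed at a maximizer of $\Phi$ shows that the optimality gap is at least $\delta^2/30$.

**Step 4: the two algorithms.** For gradient ascent, let $A$ consist of $A'$, a disjoint edge of cost $\omega^{-2}$, and isolated vertices. Then $h\le\omega^2$. Normalization multiplies $\sigma_u+hV_u$ by $1+O(h^2\|V_u\|^2)$, so (19) holds on $A'$ in both norms. Each step changes the objective of $A'$ by at least $(2h-O(h^2\Omega))\sum_u\|V_u\|^2\ge0$. The gap therefore holds at all earlier iterations too.

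For importance sampling, let $A$ consist of isolated vertices, which are never selected, and the lift of the data $(A',\emptyset,I)$. For these data, the rows of the flow field in Lemma 8 are the vectors $V_u$. Every vertex of the lift has $\|g_u\|=J^2+O(\Omega)$, so it is selected with conditional probability $(1+O(1/J))/n'$. By Azuma's inequality, with probability at least $1-e^{-2K}$, the first window updates every vertex and the $T_*\,\mathrm{poly}(J)$ later windows that we need are regular.

After the first window, the bases are within $\mathrm{poly}(\Omega)/J$ of distinct initial vectors, and the leaders are within $\mathrm{poly}(\Omega)J^{-2}$ of the bases. Apply Lemma 8 with $\Xi=\mathrm{poly}(\Omega)$. Use the Euclidean norm during Steps 1 and 2. During Step 3 use $\|\cdot\|_S$, where $S$ is the matrix of normalized cluster means of the bases. By (20), all bases are bounded by $\Xi$ in this norm.

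From one window to the next the norm grows by at most a factor of two, so the hypothesis on the leaders persists. Each window therefore performs one step of (19) on the bases, with $h=1/(2J)$. The comparison in Appendix D transfers the gap from $A'$ to its lift, with a loss of $\mathrm{poly}(\Omega)J^{-2}$. Monotonicity of BCM extends it to all earlier iterations.

In both cases the gap is at least $\delta^2/40$ for all $k\le T_*/2$. The number of nonisolated vertices and the value $\mathrm{SDP}(A)$ are polynomial in $K$. Moreover $\mathrm{SDP}(A)>0$, because $A$ is nonzero with zero diagonal.

Finally, two independent uniform unit vectors satisfy $|\langle v,v'\rangle|\le s$ with probability at least $1-2e^{-rs^2/2}$. If $r$ exceeds a sufficiently large power of $K$, the initial vectors of the nonisolated vertices are therefore within $\omega/2$ of an orthonormal family with probability at least $1-e^{-2K}$. Taking $K=\lfloor\varepsilon^{-2c}\rfloor$ for a sufficiently small constant $c$ proves the theorem. ∎
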